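\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\title{Vertex algebras for complex reflection groups via\\
descent of the $\beta\gamma bc$ system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonetti, Meneghelli and Rastelli conjectured that a complex reflection group of
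rank $r$ determines a simple $\cN=2$ vertex superalgebra inside $r$ copies of the
$\beta\gamma bc$ system, with one chiral and one antichiral generator for each
basic invariant. We construct this algebra for the groups $G(k,k,n)$ with
$k,n\ge3$, which include two series of $\cN=3$ S-fold theories, and for the
exceptional groups $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$ and $G_{34}$. We view the
free fields as the chiral de Rham complex of the orbit space and use
\'etale descent to compare them with local models along the mirrors. The
antichiral generators are built order by order. The obstruction at each order has
no poles in codimension two, and it then vanishes for reasons of weight. The
resulting algebra is simple, has the predicted central charge, and recovers the
predicted Higgs branch up to normalization. Strong finite generation and the exact
associated variety remain open.
\end{abstract}

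\maketitle

\part*{Introduction}

A four-dimensional superconformal theory with exactly $\cN=3$ supersymmetry has
no Lagrangian, and much of what is known about it comes from its space of vacua.
In the standard examples that space is governed by a complex reflection group
$\Gamma\subset U(V)$, with Higgs branch $(V\oplus V^*)/\Gamma$. For instance, the
S-fold theories of \cite{GR,AT} include series with $\Gamma=G(3,3,n)$ and
$\Gamma=G(4,4,n)$. Each such theory also determines a vertex superalgebra
\cite{BLL}, but the usual BRST construction of that algebra needs a Lagrangian.

Bonetti, Meneghelli and Rastelli \cite{BMR} proposed that the vertex algebra can
be built from $\Gamma$ alone. Let $d_1,\dots,d_r$ be the degrees of the basic
invariants. Their conjecture \cite[\S1.1]{BMR} asks for a simple $\cN=2$ vertex
superalgebra of central charge
\[
c_\Gamma=-3\sum_{a=1}^r(2d_a-1),
\]
contained in $r$ copies of the $\beta\gamma bc$ system, with chiral and antichiral
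generators $W_a$ and $\overline W_a$ of conformal weight $d_a/2$. It should be
strongly finitely generated, and both its classical limit and its reduced
$C_2$-algebra should be $\CC[V\oplus V^*]^\Gamma$. The chiral generators are simply
the fields $\beta^a$. The difficulty lies in the antichiral generators, which are
polynomials of degree $d_a$ in the fields $\gamma$ with no known general formula.

The group of order two had been treated earlier by Adamovi\'c \cite{Ad}. In
\cite{BMR} the algebra is constructed explicitly for the cyclic and dihedral
groups, the Coxeter groups of rank three, and $G(3,1,2)$. Arakawa, Kuwabara and
M\"oller \cite{AKM} treated the symmetric groups by means of Hilbert schemes.
Recent work \cite{CSYZ,AFM,ADS} develops the vertex algebras attached to other
Hamiltonian reductions. For a real group there is also an $\mathfrak{sl}_2$
symmetry, which carries $W_a$ to $\overline W_a$. A non-real group has no such
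symmetry, and we know of no published construction for an irreducible non-real
group of rank greater than two.

In this paper we give such a construction. It applies descent to free fields, as in the treatment of
chiral differential operators by Gorbounov, Gwilliam and Williams \cite{GGW}, which
builds on \cite{MSV}. There one solves the problem for free fields on a local model,
moves the solution by Gelfand--Kazhdan descent, and studies the class that obstructs
gluing. For us the target is the orbit space $V/\Gamma$, whose chiral de Rham
complex is the $\beta\gamma bc$ system of the conjecture. Away from the mirrors
the linear coordinates of $V$ define $r$ screening charges, and we let $\cW_\Gamma$
be their joint kernel. Near a point with stabilizer $\Gamma'$, descent identifies
$\cW_\Gamma$ with the algebra for $\Gamma'$ together with free fields. Our first
result says that the models of rank two control the global problem.

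\begin{thm*}
Suppose that all reflections in $\Gamma$ have order two and that all parabolic
subgroups of rank two are real. Then every homogeneous $f\in\CC[V^*]^\Gamma$ is
the symbol of a unique antichiral element of $\cW_\Gamma$.
\end{thm*}

The hypothesis holds for many groups that are not themselves real, and we obtain
the following consequence.

\begin{thm*}
Let $\Gamma$ be $G(k,k,n)$ with $k,n\ge3$, or one of $G_{24}$, $G_{27}$, $G_{29}$,
$G_{33}$, $G_{34}$. Then $\cW_\Gamma$ is a simple $\cN=2$ vertex operator
superalgebra of CFT type and central charge $c_\Gamma$, contained in $r$ copies of
the $\beta\gamma bc$ system. Its chiral and antichiral rings are polynomial rings
on superconformal primaries $W_a$ and $\overline W_a$ of weight $d_a/2$. These
fields and the $\cN=2$ algebra generate $\cW_\Gamma$. The classical limit of
$\cW_\Gamma$ is a Poisson algebra whose normalization is $\CC[V\oplus V^*]^\Gamma$.
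\end{thm*}

\begin{rmk*}
This settles the existence, simplicity and free-field realization of the algebra
for these groups, but not the entire conjecture. In the numbering of
\cite[\S1.1]{BMR}, we prove simplicity, properties (ii), (iv) and (v), and property
(vi) up to normalization. We do not prove strong finite generation, the description
(iii) of the non-chiral strong generators, or the identification (vii) of the
reduced $C_2$-algebra.
\end{rmk*}

\begin{rmk*}
Several ingredients are borrowed. The screening charge in rank one, and the theorem
on its kernel, are Adamovi\'c's \cite{Ad}. Screening charges and the dihedral
algebras appear in \cite{BMR}. Describing an algebra by conditions along mirrors is
familiar from \cite{CV,GKV}, and extension across loci of high codimension is a
basic tool in \cite{BFN}. Our proof of simplicity is modeled on the theory of
invariant differential operators \cite{LS}. The new step is the vanishing argument
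of Part II, together with Proposition \ref{saturation}.
\end{rmk*}

\subsection*{Overview}
Part I defines $\cW_\Gamma$ and describes its local models. Part II constructs the
antichiral generators. Part III deduces the remaining properties and compares them
with physical expectations. We use standard facts about reflection groups from
\cite{LT}. All algebras are over $\CC$, and repeated indices are summed.

\part*{Part I: Descent and the screened algebra}

\section{Recollections on the chiral de Rham complex}

\subsection{The $\beta\gamma bc$ system}
Let $U$ be a smooth affine variety with \'etale coordinates $x^1,\dots,x^r$. Its
chiral de Rham algebra is the Fock space
\[
\Omega(U)=\cO(U)\otimes
\CC[\partial^{k+1}x^i,\ \partial^kp_i,\ \partial^k\psi^i,\ \partial^k\chi_i]_{k\ge0},
\]
where $\psi^i$ and $\chi_i$ are odd and
$[p_i{}_\lambda x^j]=[\chi_i{}_\lambda\psi^j]=\delta_i^j$. We write states as
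polynomials. Juxtaposition always means the product of polynomials, and the vertex
algebra products $y_{(n)}w$ are computed by Wick's theorem. The differential
$Q=(\psi^ip_i)_{(0)}$ acts on polynomials as the odd derivation that commutes with
$\partial$ and satisfies $Qx^i=\psi^i$, $Q\chi_i=p_i$ and $Q^2=0$.

The \emph{order} of a state is its degree in the variables $\partial^kp_i$ and
$\partial^k\chi_i$. If $\ord y\le j$, we write $\sigma_j(y)$ for the part of $y$ of
order $j$. The top nonzero part of $y$ is its \emph{symbol}, and $\gr W$ denotes
the span of the symbols of a subspace $W$.

Each contraction lowers the order by one. Thus, if $\ord y\le i$ and
$\ord w\le j$, then
\begin{equation}\label{product}
\sigma_{i+j}(y_{(-1)}w)=\sigma_i(y)\,\sigma_j(w).
\end{equation}
For $n\ge0$ the state $y_{(n)}w$ has order at most $i+j-1$, and its part of that
order is the sum of the single contractions between $\sigma_i(y)$ and $\sigma_j(w)$.

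\subsection{Descent}
Formal changes of coordinates act on the chiral de Rham algebra of the formal disk
with no anomaly. We need the following consequence.

\begin{thm}[{\cite[\S3]{MSV}}]\label{msv}
An \'etale map $U'\to U$ induces a map of vertex superalgebras
$\Omega(U)\to\Omega(U')$. It extends the pullback of functions, commutes with $Q$,
and is compatible with composition. If $u^a$ are coordinates on $U$, with
associated variables $\beta^a=u^a,\gamma_a,b^a,c_a$, and $x^i$ are coordinates on
$U'$, then
\[
b^a\mapsto\frac{\partial u^a}{\partial x^i}\psi^i,\qquad
c_a\mapsto\frac{\partial x^i}{\partial u^a}\chi_i,\qquad
\gamma_a\mapsto Q\Big(\frac{\partial x^i}{\partial u^a}\chi_i\Big).
\]
\end{thm}

In particular, each system of coordinates presents the same vertex algebra
$\Omega(U)$ as a free $\cO(U)$-module. The module structure depends on the
coordinates. By \eqref{product}, the filtration by order and the module structure
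on symbols do not.

\section{The algebra of a reflection group}

\subsection{The definition}
Let $\Gamma\subset U(V)$ be a finite reflection group, all of whose reflections
have order two. A mirror $H$ has a reflection $s_H$ and an equation $\alpha_H$ of
norm one. Put $\delta=\prod_H\alpha_H$ and $V^\circ=\{\delta\ne0\}$. Basic
invariants $u^1,\dots,u^r$, of degrees $d_a$, are coordinates on $V/\Gamma$. Hence
\[
\MM=\Omega(V/\Gamma)
\]
consists of $r$ copies of the $\beta\gamma bc$ system. The \'etale map
$V^\circ\to V/\Gamma$ embeds $\MM$ in $\Omega^\circ=\Omega(V^\circ)$. Unless we
say otherwise, we write elements of $\Omega^\circ$ in linear coordinates $x^i$.

The \emph{screening charges} are the derivations
$S^i=\psi^i_{(0)}=\partial/\partial\chi_i$ of $\Omega^\circ$. Their joint kernel
$\cF^\circ$ is a $\Gamma$-stable vertex subalgebra. It consists of the states in
which $\chi_i$ occurs only through $\eta_i=\partial\chi_i$ and its derivatives.

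\begin{dfn}
The \emph{screened algebra} of $\Gamma$ is $\cW_\Gamma=\MM\cap\cF^\circ$.
\end{dfn}

For symbols we use the polynomial superalgebra
\[
B=\CC[\partial^kx^i,\ \partial^kp_i,\ \partial^k\psi^i,\ \partial^k\eta_i]_{k\ge0}
\]
and its localizations $B(U)=\cO(U)\otimes_{\CC[x]}B$. Thus $\cF^\circ$ and
$B^\circ=B(V^\circ)$ are the same vector space. If $U$ is open in a linear subspace
of $V$, then $B(U)$ involves only the variables belonging to that subspace.

\subsection{The superconformal structure}
We assign bidegrees $(\ell,\bar\ell)$ as follows:
\[
x:(0,1),\qquad p:(1,0),\qquad \psi,\ \eta,\ \partial:(1,1),\qquad \chi:(0,0).
\]
We call $\ell$ the \emph{level}. If $y$ has bidegree $(\ell,\bar\ell)$, then
$y_{(n)}$ shifts bidegrees by $(\ell-n-1,\bar\ell-n-1)$. We also use the
\emph{fermion number}, which is $1$ on $\psi$ and $-1$ on $\chi$. All three
gradings restrict to $\MM$ and to $\cW_\Gamma$. The following observation is used
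repeatedly.
\begin{equation}\label{weight}
\text{An element of $B$ of bidegree $(d,0)$ is a polynomial in $p$, of order $d$.}
\end{equation}

The $\cN=2$ algebra of \cite{BMR} is the subalgebra of $\MM$ generated by
\[
G=\sum_a b^a\gamma_a,\qquad
\widetilde G=\sum_a\big(d_a\beta^a\partial c_a+(d_a-1)\partial\beta^a\,c_a\big).
\]
Its central charge is $c_\Gamma$. The conformal weight and the charge are
$h=(\ell+\bar\ell)/2$ and $m=(\bar\ell-\ell)/2$. A state is \emph{chiral} if
$\ell=0$ and \emph{antichiral} if $\bar\ell=0$.

\begin{lemma}\label{n2}
The $\cN=2$ algebra and $\CC[V]^\Gamma$ lie in $\cW_\Gamma$, and
$\widetilde G=x^i\eta_i$.
\end{lemma}

\begin{proof}
The claim about functions is clear. By Euler's identity and the chain rule,
\[
\widetilde G=\partial\Big(\sum_a d_a\beta^ac_a\Big)-\partial\beta^a\,c_a
=\partial(x^i\chi_i)-\partial x^i\,\chi_i=x^i\eta_i .
\]
Next, $G_{(0)}\psi^i=Q^2x^i=0$. For $n\ge1$ the state $G_{(n)}\psi^i$ has fermion
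number two and level at most one, so it vanishes. Skew-symmetry gives $S^iG=0$.
\end{proof}

\subsection{The local algebras}
A \emph{flat} $Z$ is an intersection of mirrors. Its pointwise stabilizer
$\Gamma_Z$ is generated by the $s_H$ with $H\supset Z$. Put
\[
\delta_Z=\prod_{H\not\supset Z}\alpha_H,\qquad U_Z=\{\delta_Z\ne0\},\qquad
R_Z=\cO(U_Z)^{\Gamma_Z}=\CC[V]^{\Gamma_Z}[\delta_Z^{-2}],
\]
and define
\[
\cW_Z=\Omega(U_Z/\Gamma_Z)\cap\cF^\circ,\qquad A_Z=\gr\cW_Z\subset B^\circ .
\]
For the smallest flat we recover $\cW_\Gamma$. If $Z\subset Z'$, then
$U_{Z'}/\Gamma_{Z'}\to U_Z/\Gamma_Z$ is \'etale, and so $\cW_Z\subset\cW_{Z'}$.

\begin{lemma}\label{descent}
Let $Z$ be a flat.
\begin{enumerate}
\item[(a)] If $Z\subset Z'$, then $A_{Z'}=R_{Z'}\otimes_{R_Z}A_Z$.
\item[(b)] A $\Gamma_Z$-invariant element of $\cF^\circ$ lies in $\cW_Z$ if and only
if it lies in $\cW_H$ for every mirror $H\supset Z$.
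\item[(c)] Let $\cW'$ be the screened algebra of $\Gamma_Z$ acting on $Z^\perp$.
Then $\cW_Z$ contains $\cW'\otimes B(Z)$, and
$A_Z=(\gr\cW'\otimes B(Z))[\delta_Z^{-2}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use basic invariants of $\Gamma_Z$ as coordinates on $V^\circ$. Then
$\Omega^\circ=\cO(V^\circ)\otimes J$, where $J$ is the polynomial ring in the
remaining variables and $\Gamma_Z$ acts only on the first factor. Moreover
$\Omega(U_{Z'}/\Gamma_{Z'})=R_{Z'}\otimes J$. Part (b) follows, because a function
on $V^\circ$ that is regular on $U_H$ for all $H\supset Z$ is regular on $U_Z$.

In these coordinates $\psi^i$ is a combination of the $b^a$ with coefficients in
$\cO(V^\circ)$, so its modes commute with multiplication by functions. Hence
$N=\Omega^\circ/\cF^\circ$ is a $\Gamma_Z$-equivariant $\cO(V^\circ)$-module. Since
$\Gamma_Z$ acts freely on $V^\circ$, Galois descent gives
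$R_{Z'}\otimes_{R_Z}N^{\Gamma_Z}=N^{\Gamma_{Z'}}$. The part of $\cW_Z$ of order at
most $j$ is the kernel of
\[
R_Z\otimes J_{\le j}\longrightarrow N^{\Gamma_Z}.
\]
Tensoring with the flat $R_Z$-algebra $R_{Z'}$ gives the corresponding part of
$\cW_{Z'}$, which proves (a).

The screened algebra of $\Gamma_Z$ acting on $V=Z^\perp\oplus Z$ is
$\cW'\otimes B(Z)$. The same argument, applied to the localization
$\CC[V]^{\Gamma_Z}\to R_Z$, proves (c).
\end{proof}

\section{The local models}

\subsection{A single mirror}
Let $\Gamma=\{\pm1\}$ act on $\CC$, and write $\cW_1$ for its screened algebra.
Here $\beta=x^2$, $b=2x\psi$, $c=\chi/2x$ and $\gamma=Qc$. For functions $v$ and
$g$ of $x$, Wick's theorem gives
\[
Q(v\chi)_{(-1)}(g\chi)=vg\,p\chi+(v'g'-v''g)\,\partial x\,\chi-v'g\,\eta .
\]
Taking $v=1/2x$ and $g=x/2$, we find
$4\gamma_{(-1)}(\beta c)=p\chi-3x^{-2}\partial x\,\chi+x^{-1}\eta$. Therefore
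\begin{equation}\label{rankone}
p\chi-\frac{2\eta}{x}=4\gamma_{(-1)}(\beta c)-6\,\partial c\ \in\ \MM .
\end{equation}
Applying $Q$ produces the element
\[
F_1=p^2-\frac{2\,\partial p}{x}+\frac{2\,\psi\eta}{x^2}\ \in\ \cW_1 .
\]
In the coordinate $\beta$ it is $4\beta\gamma^2+4bc\gamma-6\partial\gamma$, a
multiple of the lowering current of $\widehat{\mathfrak{sl}}_2$ at level $-3/2$ in
\cite{Ad}. The charge $S=\frac12\operatorname{Res}\beta(z)^{-1/2}b(z)$ is, up to a
scalar, the screening operator of that paper.

\begin{thm}[{\cite[Corollary 6.2]{Ad}}]
The kernel $\cW_1$ is the maximal submodule of $\MM$ that is integrable for the
zero modes of $\widehat{\mathfrak{sl}}_2$. It is the simple small $\cN=4$ algebra
of central charge $-9$.
\end{thm}

We use only that $(F_1)_{(0)}$ is locally nilpotent on $\cW_1$. Let $B_1^+$ be the
$\{\pm1\}$-invariant part of $B$ in rank one.

\begin{cor}\label{polynomial}
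We have $\gr\cW_1\subset B_1^+$. Consequently, for any $\Gamma$, we have
$A_H\subset B(U_H)$ for every mirror $H$, and $\gr\cW_\Gamma\subset B^\Gamma$.
\end{cor}

\begin{proof}
On symbols $(F_1)_{(0)}$ acts as the derivation
$2\sum_k\partial^kp\;\partial/\partial(\partial^kx)$. This derivation turns a pole
of order $n>0$ at $x=0$ into a pole of order $n+1$. Local nilpotence therefore
excludes poles. The other assertions follow from Lemma \ref{descent}(c) and the
inclusions $\cW_\Gamma\subset\cW_H$.
\end{proof}

Put $\tau=B_1^+/\gr\cW_1$. It is a module over $\CC[x^2,p^2]$. Each of its elements
is killed by a power of $x^2$, because inverting $\beta$ in $\cW_1$ gives all
invariants of $\cF^\circ$.

Now let $H$ be a mirror of a general $\Gamma$, let $Z\subset H$ be a flat, and use
$\alpha_H$ as the coordinate normal to $H$. The function $\delta_Z^2$ agrees with
its restriction to $H$ modulo $\alpha_H^2$, so
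\[
(\tau\otimes B(H))[\delta_Z^{-2}]=\tau\otimes B(H\cap U_Z).
\]
Lemma \ref{descent}(c) thus gives an isomorphism
\begin{equation}\label{tau}
B(U_H)^{s_H}/A_H\ \cong\ \tau\otimes B(H\cap U_H).
\end{equation}
It respects order and bidegree, and it carries the image of $B(U_Z)^{s_H}$ into
$\tau\otimes B(H\cap U_Z)$.\subsection{A real group of rank two}
Let $Z$ be a flat of codimension two for which $\Gamma_Z$ is real. Choose
orthonormal coordinates $x^1,x^2$ on $Z^\perp$ in which $\Gamma_Z$ consists of real
matrices, and put
\[
e=(x^1)^2+(x^2)^2,\qquad q=p_1^2+p_2^2 .
\]
For any given mirror $H\supset Z$, we may rotate the coordinates so that
$x^1=\alpha_H$. The next lemma is the part of the dihedral construction of
\cite{BMR} that we need.

\begin{lemma}\label{dihedral}
There is $F\in\cW_Z$ of bidegree $(2,0)$ with symbol $q$. Every
$f\in\CC[p]^{\Gamma_Z}$ that is homogeneous of degree $d$ is the symbol of an
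element of $\cW_Z$ of bidegree $(d,0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{descent}(c) we may assume that $V=Z^\perp$. Let $\eta_H$ be the
component of $\eta$ along the unit normal dual to $\alpha_H$, and set
\[
K=p_1\chi_1+p_2\chi_2-2\sum_H\frac{\eta_H}{\alpha_H},\qquad
F=QK=q-2\sum_HQ\Big(\frac{\eta_H}{\alpha_H}\Big).
\]
The second formula shows that $F$ is an invariant element of $\cF^\circ$ of
bidegree $(2,0)$, with symbol $q$.

Fix $H$ and take $x^1=\alpha_H$. Then
\[
K=\Big(p_1\chi_1-\frac{2\eta_1}{x^1}\Big)+p_2\chi_2+v^1\eta_1+v^2\eta_2,
\]
where $v$ is an $s_H$-invariant vector field that is regular on $U_H$. Thus
$v^1\in x^1R_H$ and $v^2\in R_H$. By \eqref{rankone}, and by Lemma \ref{n2} in rank
one, each summand lies in $\Omega(U_H/s_H)$. So does $F=QK$, and Lemma
\ref{descent}(b) gives $F\in\cW_Z$.

Finally, $f(x)$ is an invariant function because the group is orthogonal. The
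element $(F_{(0)})^df(x)$ has bidegree $(d,0)$ and symbol
$(2p_i\,\partial/\partial x^i)^df(x)=2^dd!\,f(p)$.
\end{proof}

A symbol that lifts along each mirror through $Z$ need not obviously lift along $Z$
itself. We show that it does so after multiplication by a power of $q$.

\begin{prop}\label{saturation}
Suppose that $z\in(B^\circ)^{\Gamma_Z}$ lies in $A_H$ for every mirror
$H\supset Z$. Then $q^Nz\in A_Z$ for some $N\ge0$.
\end{prop}

\begin{proof}
By Corollary \ref{polynomial} we have $z\in B(U_Z)$. After multiplying by a power
of the unit $\delta_Z^2\in R_Z$, we may assume that $z$ lies in
\[
C=B^{\Gamma_Z}\cap\bigcap_{H\supset Z}A_H .
\]
Put $C'=B\cap A_Z$, a subspace of $C$.

We first show that every $z'\in C$ satisfies $e^Nz'\in C'$ for some $N$. Let
$I\subset R_Z$ be the annihilator of $z'$ in $(B^\circ)^{\Gamma_Z}/A_Z$. By flatness
and Lemma \ref{descent}(a), the ideal $IR_H$ is the annihilator of $z'$ in
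$(B^\circ)^{s_H}/A_H$. Hence $IR_H=R_H$ for every $H\supset Z$. The sets $U_H$ with
$H\supset Z$ cover $U_Z\setminus Z$, so the zero set of $I$ lies in the image of
$Z$. The function $e$ vanishes there, and so a power of $e$ belongs to $I$.

Both $e$ and $F$ lie in $\cW_Z$, and hence in each $\cW_H$ with $H\supset Z$. Up to
nonzero scalars, their zero modes act on symbols by the derivations
\[
\sum_{i=1,2}\sum_{k\ge0}\partial^kx^i\,\frac{\partial}{\partial(\partial^kp_i)},
\qquad
\sum_{i=1,2}\sum_{k\ge0}\partial^kp_i\,\frac{\partial}{\partial(\partial^kx^i)} .
\]
These derivations therefore preserve $C$ and $C'$. They generate a copy of
$\mathfrak{sl}_2$ whose action integrates to an action of $SL_2$ on $B$ by algebra
automorphisms. So $C$ and $C'$ are $SL_2$-stable.

The Weyl element $\varpi\in SL_2$ sends $e$ to $q$. Choose $N$ with
$e^N\varpi^{-1}(z)\in C'$, and apply $\varpi$.
\end{proof}

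\part*{Part II: The obstruction and its vanishing}

\section{Approximate lifts}

Throughout this part we assume that $V^\Gamma=0$, that $r\ge2$, and that $\Gamma_Z$
is real for every flat $Z$ of codimension two. The first assumption costs nothing,
by Lemma \ref{descent}(c), and rank one is covered by the powers of $F_1$. Our goal
is the following statement.

\begin{thm}\label{lifting}
Let $f\in\CC[p]^\Gamma$ be homogeneous of degree $d$. There is a unique
$\overline W_f\in\cW_\Gamma$ of bidegree $(d,0)$ with symbol $f$.
\end{thm}

For uniqueness, observe that the difference of two such elements has order less
than $d$. Its symbol lies in $B$ by Corollary \ref{polynomial}, and so it vanishes
by \eqref{weight}. For existence we lower the order of the error one step at a time.

\begin{dfn}
Let $-1\le j<d$. A \emph{$j$-approximate lift} of $f$ is an element
$y\in(\cF^\circ)^\Gamma$ of bidegree $(d,0)$, with symbol $f$, such that for every
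mirror $H$ there is $y_H\in\cW_H$ with $\ord(y-y_H)\le j$.
\end{dfn}

Every mirror contains a flat of codimension two. Hence, by Lemma \ref{dihedral},
$f$ itself is a $(d-1)$-approximate lift. A $(-1)$-approximate lift belongs to
$\cW_\Gamma$ by Lemma \ref{descent}(b). It remains to pass from $j$ to $j-1$.

Fix a $j$-approximate lift $y$ with $j\ge0$. We may choose each $y_H$ of bidegree
$(d,0)$. The \emph{obstruction} along $H$ is
\[
\eps_H=\sigma_j(y-y_H)\ \in\ (B^\circ)^{s_H}.
\]
Its class modulo $A_H$ does not depend on $y_H$, so these classes form a
$\Gamma$-equivariant family. We will find a single invariant $\eps\in B^\circ$ that
represents all of them.

\section{The obstruction in codimension two}

\begin{lemma}\label{local}
Let $Z$ be a flat of codimension two, and let $q$ be as in Proposition
\ref{saturation}. There are $N\ge0$ and $\eps_Z\in(B^\circ)^{\Gamma_Z}$ such that
\[
\eps_Z\equiv q^N\eps_H\pmod{A_H}\qquad\text{for every mirror }H\supset Z .
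\]
\end{lemma}

\begin{proof}
Let $F\in\cW_Z$ be as in Lemma \ref{dihedral}, and write $L=F_{(-1)}$. This operator
preserves $\cW_Z$ and each $\cW_H$ with $H\supset Z$. By \eqref{product} it raises
the order by two and multiplies symbols by $q$.

We claim that for $j\le i\le d-1$ there are $N\ge0$ and $w\in\cW_Z$ such that
\[
z=L^Ny-w\quad\text{has order at most } i+2N .
\]
For $i=d-1$, take $N=0$ and let $w$ be the lift of $f$ given by Lemma
\ref{dihedral}.

Suppose that the claim holds for some $i\ge j$. The element $z$ is
$\Gamma_Z$-invariant, and for each $H\supset Z$ we have
\begin{equation}\label{split}
z=(L^Ny_H-w)+L^N(y-y_H).
\end{equation}
The second summand has order at most $j+2N$. Hence the first summand, which lies in
$\cW_H$, has order at most $i+2N$.

If $i>j$, it follows that $\sigma_{i+2N}(z)\in A_H$ for all $H\supset Z$. By
Proposition \ref{saturation} there are $N'\ge0$ and $w'\in\cW_Z$, of order at most
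$i+2N+2N'$, whose part of that order is $q^{N'}\sigma_{i+2N}(z)$. Then
\[
L^{N'}z-w'=L^{N+N'}y-(L^{N'}w+w')
\]
has order at most $i-1+2(N+N')$. This is the claim for $i-1$.

When $i=j$, put $\eps_Z=\sigma_{j+2N}(z)$. Equation \eqref{split} gives the required
congruences.
\end{proof}

\section{Vanishing of the obstruction}

We first match the poles of the $\eps_H$, and then their regular parts.

\begin{lemma}\label{poles}
There is $\eps\in(B^\circ)^\Gamma$, homogeneous of order $j$ and bidegree $(d,0)$,
with $\eps-\eps_H\in B(U_H)$ for every mirror $H$.
\end{lemma}

\begin{proof}
Fix a flat $Z$ of codimension two, and consider the map
\[
B^\circ\longrightarrow\bigoplus_{H\supset Z}B^\circ/B(U_H).
\]
Its cokernel is the cokernel of the analogous map for functions, tensored with the
polynomial ring in all the variables other than the $x^i$. Multiplication by $q$ is
therefore injective on the cokernel. Since $A_H\subset B(U_H)$, Lemma \ref{local}
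shows that $(q^N\eps_H)_{H\supset Z}$ lies in the image. Hence so does
$(\eps_H)_{H\supset Z}$. Choose $\eps'_Z\in B^\circ$ with
$\eps'_Z-\eps_H\in B(U_H)$ for all $H\supset Z$.

For two such flats, $\eps'_Z-\eps'_{Z'}$ has no pole along a mirror containing
both, so it is regular on $U_Z\cap U_{Z'}$. The sets $U_Z$ cover an open set
$U\subset V$ whose complement has codimension at least three. Thus
$H^1(U,\cO)=0$, and there is $\eps\in B^\circ$ with $\eps-\eps'_Z\in B(U_Z)$ for
every $Z$.

This $\eps$ satisfies the required congruences. They continue to hold after we
average over $\Gamma$ and take the component of order $j$ and bidegree $(d,0)$.
\end{proof}

\begin{lemma}\label{regular}
For every mirror $H$ we have $\eps_H-\eps\in A_H$.
\end{lemma}

\begin{proof}
The difference lies in $B(U_H)^{s_H}$. By \eqref{tau} it has a class
\[
\varphi\in\tau\otimes B(H\cap U_H),
\]
and we must show that $\varphi=0$. A priori $\varphi$ has poles along the flats of
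codimension two in $H$.

Let $Z$ be such a flat, and take $N$ and $\eps_Z$ from Lemma \ref{local}. For every
mirror $H'\supset Z$ we have
\[
\eps_Z-q^N\eps=(\eps_Z-q^N\eps_{H'})+q^N(\eps_{H'}-\eps)\ \in\ B(U_{H'}).
\]
Hence $\eps_Z-q^N\eps\in B(U_Z)^{s_H}$. The class of this element modulo $A_H$ is
$q^N\varphi$, and so
\[
q^N\varphi\in\tau\otimes B(H\cap U_Z).
\]
Take $x^1=\alpha_H$. In $q=p_1^2+p_2^2$, the first term acts on $\tau$ and the
second acts on the other factor. The quotient
\[
\big(\tau\otimes B(H\cap U_H)\big)\big/\big(\tau\otimes B(H\cap U_Z)\big)
\]
has the form $T\otimes\CC[p_2]$ for a $\CC[p_1^2]$-module $T$. Since $q$ is monic in
$p_2$, it acts injectively on this quotient. Therefore $\varphi$ has no pole along
$Z$.

This holds for every $Z$, so $\varphi\in\tau\otimes B(H)$. That space is a quotient
of $B^{s_H}$, compatibly with order and bidegree. By \eqref{weight} it has no
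nonzero element of bidegree $(d,0)$ and order $j<d$. Thus $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
Regard $\eps$ as an element of $\cF^\circ$. By Lemma \ref{regular}, for each $H$
there is $w_H\in\cW_H$ of order at most $j$ with $\sigma_j(w_H)=\eps_H-\eps$. Then
\[
\ord\big((y-\eps)-(y_H+w_H)\big)\le j-1,
\]
so $y-\eps$ is a $(j-1)$-approximate lift. After $d$ steps we reach an element of
$\cW_\Gamma$.
\end{proof}

\part*{Part III: Comparison with the conjecture}

We keep the assumptions of Part II and suppose in addition that $\Gamma$ is
irreducible. Put $W_a=u^a$. Choose basic invariants $f_1,\dots,f_r$ of
$\CC[p]^\Gamma$, which also have degrees $d_a$, and put
$\overline W_a=\overline W_{f_a}$.

\section{The chiral and antichiral rings}

\begin{prop}\label{rings}
The algebra $\cW_\Gamma$ has finite-dimensional weight spaces, its weight zero
space is $\CC$, and all of its states satisfy $h\ge|m|$. Its chiral and antichiral
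states form the polynomial rings $\CC[W_1,\dots,W_r]$ and
$\CC[\overline W_1,\dots,\overline W_r]$. These states are primary for the $\cN=2$
algebra.
\end{prop}

\begin{proof}
The first assertions follow from $\gr\cW_\Gamma\subset B^\Gamma$, which gives
$\ell,\bar\ell\ge0$. The same inclusion, with Lemma \ref{n2}, shows that the chiral
states are $\CC[V]^\Gamma$.

If $y$ and $w$ are antichiral and $n\ge0$, then $y_{(n)}w$ has $\bar\ell<0$ and so
vanishes. The antichiral states thus form a commutative ring under the
$(-1)$-product. By \eqref{product}, \eqref{weight} and Theorem \ref{lifting}, taking
symbols identifies this ring with $\CC[p]^\Gamma$. In particular, antichiral states
have fermion number zero.

A positive mode of the $\cN=2$ algebra sends an antichiral state to a state with
$\bar\ell<0$, or to an odd state with $\bar\ell=0$. Both kinds of state vanish. The
same applies to $G_{(0)}$, which gives the shortening condition. The chiral case is
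symmetric.
\end{proof}

Since $\ell,\bar\ell\ge0$, a chiral or antichiral state can be a normally ordered
product only of states of the same kind. Hence the chiral and antichiral members of
a minimal homogeneous system of strong generators correspond exactly to the basic
invariants. This is property (ii) of \cite{BMR}.

The antichiral fields act on the chiral ring in a simple way.

\begin{prop}\label{zeromode}
If $f\in\CC[p]^\Gamma$ has degree $d$ and $g\in\CC[V]^\Gamma$, then
\[
(\overline W_f)_{(d-1)}\,g=\delta^{-1}f(\partial/\partial x)(\delta g).
\]
\end{prop}

\begin{proof}
The mode $D=(\overline W_f)_{(d-1)}$ preserves the level and the fermion number. By
Wick's theorem it acts on $\cO(V^\circ)$ as a differential operator of order $d$,
with principal symbol $f$, that lowers the degree by $d$.

Fix a mirror $H$ and take $x^1=\alpha_H$. The mode $D$ preserves
$\Omega(U_H/s_H)$. So it preserves $R_H$, and it preserves the space of states of
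level zero and fermion number $-1$, which is
\[
R_H\,\frac{\chi_1}{x^1}\ \oplus\ \bigoplus_{i>1}R_H\,\chi_i .
\]
It also commutes with $S^1$, which maps this space onto $(x^1)^{-1}R_H$. Hence
$x^1D(x^1)^{-1}$ preserves both $R_H$ and $x^1R_H$, whose sum is $\cO(U_H)$.

It follows that $\delta D\delta^{-1}$ is regular on every $U_H$, and so it has
polynomial coefficients. The operator $\delta D\delta^{-1}-f(\partial/\partial x)$
then has polynomial coefficients and order less than $d$, and it lowers the degree
by $d$. It must be zero.
\end{proof}

\section{Simplicity}

Let $W\subset\cW_\Gamma$ be the vertex subalgebra generated by the $\cN=2$ algebra,
the $W_a$ and the $\overline W_a$.

\begin{lemma}\label{fields}
There are polynomial vector fields $v$, spanning the tangent space at every point
of $V^\circ$, for which $W$ contains $v^i\eta_i$ and an element
$L_v=v^ip_i+\vartheta_i\,\partial x^i$ with $\vartheta_i\in\cO(V^\circ)$.
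\end{lemma}

\begin{proof}
Take an invariant $f\ne0$ of degree $d>0$, and apply $d-1$ modes $(W_a)_{(0)}$ to
$\overline W_f$. The result has level one and fermion number zero, so it has the
form $L_v$. Up to sign, $v^ip_i$ is the derivative of $f$ along the corresponding
$d-1$ covectors $du^a$.

At a point of $V^\circ$ the $du^a$ span $V^*$. If the vectors $v$ failed to span
$V$ there, then $f$ would be constant along a nonzero direction. Such directions
form a proper invariant subspace, which contradicts irreducibility. Finally,
$\widetilde G_{(0)}L_v=-v^i\eta_i$ by Lemma \ref{n2}.
\end{proof}

\begin{prop}\label{simple}
Every nonzero $W$-submodule of $\cW_\Gamma$ contains the vacuum. Consequently
$\cW_\Gamma$ is simple and equals $W$.
\end{prop}

\begin{proof}
Such a submodule $I$ is bigraded, since $W$ contains the $\cN=2$ algebra. Choose a
nonzero homogeneous $y\in I$ of minimal level, and let $\sigma$ be its symbol. Every
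mode of $W$ that lowers the level kills $y$. We show that $y$ is a function.

Suppose that some $\partial^np_i$ occurs in $\sigma$, and take $n\ge0$ maximal. The
single contractions in $(W_a)_{(n)}y$ give a nonzero multiple of
\[
\frac{\partial u^a}{\partial x^i}\,\frac{\partial\sigma}{\partial(\partial^np_i)} .
\]
This is nonzero for some $a$, because the Jacobian is invertible on $V^\circ$. As
$(W_a)_{(n)}$ lowers the level, we have a contradiction. The modes $b^a_{(n)}$ with
$n\ge1$, where $b^a=QW_a$, then exclude the variables $\partial^n\chi_i$ in the same
way. So $y$ has order zero. Next, the modes $(L_v)_{(n)}$ with $n\ge1$ exclude the
variables $\partial^nx^i$, and the modes $(v^i\eta_i)_{(n)}$ with $n\ge1$ exclude
the variables $\partial^{n-1}\psi^i$. Thus $y\in\CC[V]^\Gamma$.

Now let $g\ne0$ be a homogeneous function in $I$ of minimal degree. By Proposition
\ref{zeromode}, the polynomial $\delta g$ is killed by $f(\partial/\partial x)$ for
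every invariant $f$ of positive degree. In other words, it is $\Gamma$-harmonic. A
harmonic polynomial has degree at most $\deg\delta$ \cite{LT}, so $g$ is a nonzero
constant. This proves the first assertion, and hence the simplicity of
$\cW_\Gamma$.

For the last assertion we use an invariant form. By irreducibility, $B^\Gamma$ is
spanned in bidegree $(1,1)$ by $x^ip_i$. So the $U(1)$ current spans $\cW_\Gamma$ in
this bidegree, and the Virasoro mode $L_1$ kills all states of weight one. By
\cite{Li}, with the usual signs and the factor $e^{\pi iL_0}$ for a
half-integrally graded superalgebra, $\cW_\Gamma$ carries an invariant bilinear form
with $(1,1)=1$. The orthogonal complement of $W$ is a $W$-submodule that does not
contain the vacuum, so it is zero. Distinct weight spaces are orthogonal and
finite-dimensional, and hence $W=\cW_\Gamma$.
\end{proof}

\section{The main result}

Following \cite{BMR}, let $\cP:\MM\to\CC[\beta,\gamma]$ be the map that sets the
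odd variables and all derivatives to zero. It is the quotient map to the
$C_2$-algebra, followed by the quotient by odd elements. The \emph{classical limit}
of $\cW_\Gamma$ is the Poisson algebra $\cP(\cW_\Gamma)$. By Theorem \ref{msv},
after pullback to $T^*V^\circ$ the map $\cP$ is given by the same rule in linear
coordinates.

\begin{prop}\label{classical}
The classical limit $\cP(\cW_\Gamma)$ is a Poisson subalgebra of
$\CC[V\oplus V^*]^\Gamma$, and the latter is its normalization.
\end{prop}

\begin{proof}
An element $y\in\cW_\Gamma$ of level $\ell$ has order at most $\ell$, and $\cP(y)$
is a part of $\sigma_\ell(y)$. By Corollary \ref{polynomial} it is an invariant
polynomial in $x$ and $p$.

The algebra $\cP(\cW_\Gamma)$ contains $\CC[x]^\Gamma$ and $\CC[p]^\Gamma$, so
$\CC[x,p]^\Gamma$ is a finite module over it. It also contains the functions
$v^ip_i$ of Lemma \ref{fields}. Together with $\CC[x]^\Gamma$, these generate the
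function field of $T^*(V^\circ/\Gamma)$. The two algebras therefore have the same
fraction field, and $\CC[x,p]^\Gamma$ is normal.
\end{proof}

\begin{thm}
Let $\Gamma$ be $G(k,k,n)$ with $k,n\ge3$, or one of $G_{24}$, $G_{27}$, $G_{29}$,
$G_{33}$, $G_{34}$. Then $\cW_\Gamma\subset\MM$ is a simple $\cN=2$ vertex operator
superalgebra of CFT type and central charge $c_\Gamma$. Its chiral and antichiral
rings are freely generated by primaries $W_a$ and $\overline W_a$ of weight $d_a/2$.
These fields and the $\cN=2$ algebra generate $\cW_\Gamma$. The associated variety
of $\cW_\Gamma$ contains a closed Poisson subvariety whose normalization is
$(V\oplus V^*)/\Gamma$.
\end{thm}

\begin{proof}
These groups are irreducible, and all their reflections have order two. The rank two
parabolic subgroups of $G(k,k,n)$ have type $A_1\times A_1$, $A_2$ or $I_2(k)$. For
the five exceptional groups, each rank two parabolic subgroup has type
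$A_1\times A_1$, $A_2$, $B_2$ or $I_2(5)$ \cite[Appendix C]{OT}. All of these are
real, so Theorem \ref{lifting} applies.

The assertions now follow from Lemma \ref{n2} and Propositions \ref{rings},
\ref{simple} and \ref{classical}. For the last one, recall that $\cP(\cW_\Gamma)$ is
a quotient of the $C_2$-algebra of $\cW_\Gamma$.
\end{proof}

\section{Discussion of some physics literature}

The algebra $\cF^\circ$ is a localization of $r$ copies of the $\beta\gamma$ system
with symplectic fermions. This is the vertex algebra of $r$ free $\cN=4$ vector
multiplets, as one expects at a generic vacuum; compare \cite{BeMR}. Along a mirror,
one copy is replaced by Adamovi\'c's algebra, which \cite{BMR} associates with the
$SU(2)$ gauge theory. Theorem \ref{lifting} says that real transverse models along
the strata of codimension two are enough to produce all the antichiral operators.

Proposition \ref{zeromode} also computes their two-point functions. Let $f$ and $g$
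be invariants of the same degree $d$. Then $f(\partial/\partial x)(\delta g)$ is a
constant multiple of $\delta$, and that constant is the coefficient of the leading
pole in the product of $\overline W_f$ with $g$. If $f$ is the complex conjugate of
$g$, it equals
\[
\|\delta g\|^2/\|\delta\|^2
\]
in the Fischer norm on polynomials. In particular the pairing is definite, as
unitarity of a four-dimensional theory would require.

For $G(3,3,n)$ and $G(4,4,n)$, the proposal of \cite{BMR} identifies the algebra
with that of the corresponding S-fold theory. We do not address this identification,
since those theories have no independent mathematical definition. Our construction
never uses a lattice, and it applies equally to the non-crystallographic groups in
the list.

\end{document}
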